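\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TAN}{\mathrm{T}}
\newcommand{\GS}{\geqslant}
\newcommand{\LS}{\leqslant}
\newcommand{\EPS}{\varepsilon}
\newcommand{\FLOW}{\boldsymbol{X}}
\newcommand{\VELO}{\boldsymbol{b}}
\DeclareMathOperator*{\ESUP}{ess\,sup}
\DeclareMathOperator{\DIST}{dist}

\numberwithin{equation}{section}

\title{Untangled flows from a single minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

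\begin{abstract}
We give a short, self-contained proof of the theorem of Karimghasemi,
M\"{u}ller, and Westdickenberg on the existence of forward untangled Borel flows
for rough velocity fields. The flow lines are the minimizers of one explicit
functional.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Introduction

\section{Introduction}

A quantity carried by a velocity field $\VELO$ through a region $\Omega \subset
\R^d$ can be studied either by means of the transport equation
\begin{equation}
	\partial_t u + \VELO\cdot\nabla u + cu = f,
	\quad
	u(0,\cdot) = \bar{u},
\label{E:TRANSPORT}
\end{equation}
or by following the individual particles, whose paths obey
\begin{equation}
	\dot\gamma(t) = \VELO\big( t,\gamma(t) \big)
	\quad\text{for $s\LS t\LS T$,}
	\quad
	\gamma(s) = x.
\label{E:ODE}
\end{equation}
To pass from one description to the other one needs a flow, that is, a choice of
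one path $\FLOW(\cdot,s,x)$ for each initial condition. The choice should be
measurable, and restarting a particle from its current position should not alter
its future.

Such a flow is usually obtained from a uniqueness theorem. This is so for
Lipschitz fields, in the theory of DiPerna--Lions \cite{DL} and Ambrosio
\cite{Am}, and in the work of Poupaud--Rascle \cite{PR}, who interpret
\eqref{E:ODE} in the sense of Filippov \cite{Fi}. Karimghasemi, M\"{u}ller, and
Westdickenberg showed that uniqueness can be dispensed with. By their main
result \cite[Theorem~3.12]{KMW}, a locally bounded field of linear growth that
satisfies a tangency condition on the boundary of a closed set $\Omega$ has a
Borel flow of Filippov solutions with the semigroup property. In particular, the
flow is \emph{forward untangled}: two flow lines that meet never separate again.

The proof in \cite{KMW} first verifies that the Filippov regularization of
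$\VELO$ is a set-valued map that is measurable in time and upper semicontinuous
in space. It then imports from \cite{De} a viability theorem and a theorem on
the structure of solution sets. Finally, it runs the selection procedure of
Krylov \cite{Kr} and Cardona--Kapitanski \cite{CK1,CK2}, in which infinitely
many functionals are maximized one after the other. This last part uses the
measurable maximum theorem at every stage, a measurability theorem for countable
intersections, and the injectivity of the Laplace transform.

\medskip

We reprove the theorem without any of these tools. The flow line starting at
$(s,x)$ will be the Filippov solution that minimizes
\begin{equation}
	J(\gamma) := \sum_{k=1}^\infty 3^{-k} \,
		\mathbf{1}_{O_k}\big( \gamma(q_k) \big).
\label{E:J}
\end{equation}
Here $(q_k,O_k)$ runs through all pairs of a rational time in $[0,T]$ and an open
ball in $\R^d$ with rational center and radius. The functional $J$ is lower
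semicontinuous and \emph{injective}, so there is exactly one minimizer. The
semigroup property follows by exchanging the tails of two minimizers.
Measurability follows from the lower semicontinuity of the minimal value. The
material is arranged as follows:
\begin{itemize}

\item Section~\ref{S:FLOW} proves the theorem, including the existence and
compactness of Filippov solutions in $\Omega$. It uses only Lebesgue integration,
Gronwall's lemma, and the Arzel\`{a}--Ascoli theorem. The result is slightly
stronger than the original: $\VELO$ need not be locally bounded, and the flow is
of the first Baire class jointly in all its variables.

\medskip

\item Section~\ref{S:TRANSPORT} adds, for completeness, a direct verification of
the companion statement \cite[Theorem~4.5]{KMW} that \eqref{E:TRANSPORT} has a
unique flow solution once the flow is fixed.

\end{itemize}

Several ingredients are borrowed. The closest selection argument we know is that
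of Rehmeier \cite{Re1,Re2} for Fokker--Planck--Kolmogorov equations, which
already replaces Laplace transforms by evaluations at rational times. It still
performs infinitely many maximizations, proves the flow property by induction
over them, and relies on measurable set-valued maps for measurability; see
Theorem~3.1 and Lemma~5.5 in \cite{Re2}. Minimizing \eqref{E:J} is also a
lexicographic selection. But because each test has only two outcomes, the whole
order is captured by one semicontinuous real function, and the inductions
disappear. Encoding a sequence of sets by ternary digits is a classical device of
Szpilrajn (Marczewski) \cite{Sz}, and comparing with a spliced curve is the
dynamic programming argument used in \cite{CK1,CK2,KMW}. Selections in one or two
steps have been found for the Euler equations \cite{FJL,FL}. They depend on the
convexity of the solution set, which fails for \eqref{E:ODE}. We are not aware of
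an earlier use of a functional like \eqref{E:J} to select a flow.

For the existence of solutions we adapt the proximal aiming method of
Krasovskii--Subbotin \cite{KS}; see also \cite[Chapter~4]{CLSW}. We take explicit
averages of $\VELO$ as velocities, so that no measurable selection is required
here either. The passage to the limit by means of supporting functions goes back
to Filippov \cite{Fi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Notation

\section{Notation}

Throughout, $I := [0,T]$ with $T>0$, the set $\Omega\subset\R^d$ is closed, and
$B_\delta(x)$ denotes an open ball. The space $\CC(I;\R^d)$ carries the
$\sup$-norm. We fix a Lebesgue measurable field $\VELO \colon I\times\Omega
\longrightarrow \R^d$ such that, for some $\kappa\in\LL^1(I)$,
\begin{equation}
	|\VELO(t,x)| \LS \kappa(t) (1+|x|)
	\quad\text{for all $(t,x) \in I\times\Omega$,}
\label{E:GROWTH}
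\end{equation}
and we write $A := \int_I \kappa \,dt$. The null set of times at which
$\kappa(t)$ is infinite or $\VELO(t,\cdot)$ is not measurable will be ignored.

\subsection{Filippov Regularization}

For $x,\xi\in\R^d$ and $\delta>0$ let
\[
	h_\delta(t,x,\xi) := \ESUP_{z\in B_\delta(x)\cap\Omega}
		\xi\cdot\VELO(t,z),
\]
which equals $-\infty$ if $B_\delta(x)\cap\Omega$ is a Lebesgue null set. We put
\begin{gather*}
	F_\delta(t,x) := \big\{ v\in\R^d \colon
		\text{$\xi\cdot v \LS h_\delta(t,x,\xi)$ for all $\xi\in\R^d$} \big\},
\\
	F(t,x) := \bigcap_{\delta>0} F_\delta(t,x).
\end{gather*}
The function $h_\delta(t,x,\cdot)$ is either identically $-\infty$, or positively
homogeneous and Lipschitz with constant $\kappa(t)(1+|x|+\delta)$. Hence
$F_\delta$ does not change if $\xi$ is restricted to $\Q^d$, or to the unit
sphere. The latter shows that on $I\times\Omega$ the map $F$ is the one used in
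\cite{KMW}. For $x\notin\Omega$ the set $F(t,x)$ is empty. The definition also
gives
\begin{alignat}{2}
	F_\EPS(t,y) & \subset F_\delta(t,x)
		&& \quad\text{if $B_\EPS(y) \subset B_\delta(x)$,}
\label{E:MONO}\\
	|v| & \LS \kappa(t) (2+|x|)
		&& \quad\text{if $v\in F_\delta(t,x)$ and $\delta\LS 1$.}
\label{E:BOUND}
\end{alignat}

The \emph{tangent cone} $\TAN_x\Omega$ at $x\in\Omega$ consists of all $w\in\R^d$
with
\[
	\liminf_{\lambda\to0+} \lambda^{-1} \DIST(x+\lambda w,\Omega) = 0.
\]
Equivalently, $x+\lambda_i w_i \in \Omega$ for some sequences $\lambda_i\to0+$
and $w_i\to w$. The boundary condition imposed in \cite{KMW} reads
\begin{equation}
	F(t,x) \cap \TAN_x\Omega \neq \varnothing
	\quad\text{for all $(t,x) \in [0,T)\times\partial\Omega$.}
\label{E:TANGENT}
\end{equation}

\subsection{Solutions}

We let particles rest until their starting time, so that all curves belong to the
same space.

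\begin{definition}
Let $(s,x)\in I\times\Omega$, and let $\gamma\colon I\longrightarrow\R^d$ be
absolutely continuous with $\gamma=x$ on $[0,s]$.
\begin{itemize}

\item We call $\gamma$ a \emph{$\delta$-solution} starting at $(s,x)$ if
$\dot\gamma(t) \in F_\delta(t,\gamma(t))$ for a.e.\ $t\in[s,T]$.

\item We call $\gamma$ a \emph{Filippov solution} of \eqref{E:ODE} if it takes
values in $\Omega$ and $\dot\gamma(t) \in F(t,\gamma(t))$ for a.e.\ $t\in[s,T]$.
The set of these curves is $\Gamma(s,x)$.

\end{itemize}
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Measurable Semi-Processes

\section{Measurable Semi-Processes}\label{S:FLOW}

The selection needs two facts about the sets $\Gamma(s,x)$: they are nonempty,
and solutions with converging initial data have a subsequence converging to a
solution. We establish these first.

\subsection{Existence and Compactness}

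Approximate solutions are produced by an Euler scheme whose velocities almost do
not point away from $\Omega$.

\begin{lemma}\label{L:EULER}
Assume \eqref{E:GROWTH} and \eqref{E:TANGENT}. For all $(s,x)\in I\times\Omega$
and $0<\delta\LS1$ there is a $\delta$-solution starting at $(s,x)$.
\end{lemma}

\begin{proof}
We may suppose that $s<T$. Let $\EPS := \delta/3$.

\medskip

\textbf{Step~1.} Given $y\in\R^d$, choose a point $p\in\Omega$ nearest to $y$ and
let $\nu := y-p$. We claim that for a.e.\ $t$ the set
\[
	E(t) := \big\{ z\in B_\EPS(p)\cap\Omega \colon
		\nu\cdot\VELO(t,z) < \EPS^2/T \big\}
\]
has positive measure. If $p$ is an interior point of $\Omega$, then $\nu=0$ and
this is clear. Otherwise \eqref{E:TANGENT} provides $w\in F(t,p)$ and points
$p+\lambda_i w_i\in\Omega$ with $\lambda_i\to0+$ and $w_i\to w$. Since $p$ is
nearest to $y$, we have $|\nu|^2 \LS |\nu-\lambda_i w_i|^2$, that is, $2\nu\cdot
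w_i \LS \lambda_i|w_i|^2$. In the limit $\nu\cdot w\LS0$. Therefore
$h_\EPS(t,p,-\nu) \GS -\nu\cdot w \GS 0$, and the claim follows.

Let $v_y(t)$ be the average of $\VELO(t,\cdot)$ over $E(t)$. It is measurable in
$t$ by Fubini's theorem. Averaging preserves linear inequalities, so
\begin{equation}
	v_y(t) \in F_\EPS(t,p)
	\quad\text{and}\quad
	(y-p)\cdot v_y(t) \LS \EPS^2/T
	\quad\text{for a.e.\ $t$.}
\label{E:AIM}
\end{equation}
In particular, $v_y$ is integrable, by \eqref{E:BOUND}.

\medskip

\textbf{Step~2.} Take a partition $s=t_0<\dots<t_N=T$ and let $\alpha_j :=
\int_{t_j}^{t_{j+1}} \kappa\,dt$. Define $\gamma:=x$ on $[0,s]$ and, recursively,
\[
	y_j := \gamma(t_j),
	\qquad
	\gamma(t) := y_j + \int_{t_j}^t v_{y_j}(r) \,dr
	\quad\text{for $t\in[t_j,t_{j+1}]$.}
\]
Let $p_j$ be the nearest point chosen for $y_j$. As $x\in\Omega$, we have
$|p_j-y_j| \LS |x-y_j|$ and thus $2+|p_j| \LS M_j := 2+|x|+2|y_j|$. By
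\eqref{E:BOUND},
\[
	|\gamma(t)-y_j| \LS \alpha_j M_j
	\quad\text{for $t\in[t_j,t_{j+1}]$.}
\]
Hence $M_{j+1} \LS (1+2\alpha_j) M_j$, and so $M_j \LS M := (2+3|x|)e^{2A}$ for
every partition. Expanding the square and using \eqref{E:AIM}, we find for
$t\in[t_j,t_{j+1}]$ that
\[
	|\gamma(t)-p_j|^2
		\LS |y_j-p_j|^2 + 2\EPS^2 \, \frac{t_{j+1}-t_j}{T} + M^2\alpha_j^2.
\]
Because $y_0=p_0$ and $|y_{j+1}-p_{j+1}| \LS |\gamma(t_{j+1})-p_j|$, these
estimates add up to
\[
	|\gamma(t)-p_j|^2 \LS 2\EPS^2 + M^2 A \max_i \alpha_i
	\quad\text{for $t\in[t_j,t_{j+1}]$.}
\]
For a fine enough partition the right-hand side is at most $4\EPS^2$. Then
$B_\EPS(p_j) \subset B_\delta(\gamma(t))$, and $\gamma$ is a $\delta$-solution by
\eqref{E:AIM} and \eqref{E:MONO}.
\end{proof}

\begin{lemma}\label{L:COMPACT}
Assume \eqref{E:GROWTH}. Let $(s_n,x_n)\to(s,x)$ in $I\times\Omega$ and
$\delta_n\to0$, and let $\gamma_n$ be a $\delta_n$-solution starting at
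$(s_n,x_n)$. Then a subsequence of $(\gamma_n)$ converges uniformly to an element
of $\Gamma(s,x)$. This applies in particular if $\gamma_n\in\Gamma(s_n,x_n)$.
\end{lemma}

\begin{proof}
We may suppose that $\delta_n\LS1$. By \eqref{E:BOUND} and Gronwall's lemma,
$|\dot\gamma_n| \LS M\kappa$ a.e.\ in $I$, where $M := (2+\sup_n|x_n|)e^A$. By
the Arzel\`{a}--Ascoli theorem we can pass to a uniformly convergent subsequence.
The same bound shows that the limit $\gamma$ is absolutely continuous and equals
$x$ on $[0,s]$. For $\xi\in\Q^d$, Fatou's lemma yields
\[
	\xi\cdot\big( \gamma(t')-\gamma(t) \big)
		\LS \int_t^{t'} \limsup_{n\to\infty} \xi\cdot\dot\gamma_n(r) \,dr
	\quad\text{for $0\LS t\LS t'\LS T$.}
\]
Differentiating, we get $\xi\cdot\dot\gamma \LS \limsup_n \xi\cdot\dot\gamma_n$
a.e.

Discard the countably many null sets on which one of these inequalities, or the
inclusion for one of the $\gamma_n$, fails. Fix a remaining time $t>s$ and any
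$\delta>0$. For large $n$ we have $t>s_n$ and $B_{\delta_n}(\gamma_n(t)) \subset
B_\delta(\gamma(t))$, so that $\dot\gamma_n(t) \in F_\delta(t,\gamma(t))$ by
\eqref{E:MONO}. Consequently
\[
	\xi\cdot\dot\gamma(t) \LS h_\delta\big( t,\gamma(t),\xi \big)
	\quad\text{for all $\xi\in\Q^d$ and $\delta>0$,}
\]
which means that $\dot\gamma(t) \in F(t,\gamma(t))$. This forces
$\gamma(t)\in\Omega$, since $F$ is empty outside $\Omega$. As $\gamma$ is
continuous and $\Omega$ is closed, the whole curve lies in $\Omega$.
\end{proof}

\subsection{Selection by Minimization}

The following statement contains Theorem~3.12 of \cite{KMW}.

\begin{theorem}\label{T:MAIN}
Let $\Omega\subset\R^d$ be closed, and let $\VELO\colon I\times\Omega
\longrightarrow \R^d$ be a measurable field satisfying \eqref{E:GROWTH} and
\eqref{E:TANGENT}. One can choose $\FLOW \colon I\times I\times\Omega
\longrightarrow \Omega$ with the following properties:
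\begin{enumerate}

\item The preimage under $\FLOW$ of any open set is a countable union of closed
sets. In particular, $\FLOW$ and all the maps $\FLOW(t,s,\cdot)$ are Borel
measurable.

\item Each curve $\FLOW(\cdot,s,x)$ is a Filippov solution of \eqref{E:ODE}.

\item Whenever $x\in\Omega$ and $0\LS r\LS s\LS t\LS T$, we have
\[
	\FLOW(t,r,x) = \FLOW\big( t,s,\FLOW(s,r,x) \big).
\]

\end{enumerate}
\end{theorem}

\begin{remark}
By (3), the future of a flow line depends only on the current time and position,
so the flow is forward untangled. Property (1) says that $\FLOW$, as a map into
$\R^d$, is of the first Baire class. It cannot be improved to continuity: for
$\Omega=\R$ and $\VELO(t,x) = \operatorname{sign}x$, every flow satisfies
$\FLOW(t,0,x) = x+t\operatorname{sign}x$ for $x\neq0$. Selections of the first
class without the constraint (3) are classical; see \cite{KRN}.
\end{remark}

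\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Lemmas~\ref{L:EULER} and \ref{L:COMPACT} show that every $\Gamma(s,x)$ is
nonempty. Let $J \colon \CC(I;\R^d) \longrightarrow [0,\frac12]$ be the functional
\eqref{E:J}.

\medskip

\textbf{Step~1.} \emph{$J$ is lower semicontinuous and injective.} Each term of
the uniformly convergent series is lower semicontinuous because $O_k$ is open.
Two distinct continuous curves differ at some rational time, and some rational
ball contains exactly one of their two positions at that time. Hence there is a
first index $k$ at which their series differ. The difference there has size
$3^{-k}$, whereas all later terms together contribute at most $3^{-k}/2$.

\medskip

\textbf{Step~2.} \emph{Definition and measurability of the flow.} For closed
$K\subset\R^d$ let
\[
	m_K(t,s,x) := \inf\big\{ J(\gamma) \colon
		\gamma\in\Gamma(s,x),\ \gamma(t)\in K \big\},
	\qquad \inf\varnothing := +\infty.
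\]
Suppose that $(t_n,s_n,x_n)\to(t,s,x)$ and $m_K(t_n,s_n,x_n)\to\ell<\infty$. For
large $n$ choose $\gamma_n\in\Gamma(s_n,x_n)$ with $\gamma_n(t_n)\in K$ and
$J(\gamma_n)\to\ell$. By Lemma~\ref{L:COMPACT}, a subsequence converges uniformly
to some $\gamma\in\Gamma(s,x)$. Then $\gamma(t)\in K$ and, by Step~1,
\[
	m_K(t,s,x) \LS J(\gamma) \LS \ell.
\]
Thus $m_K$ is lower semicontinuous. Taking a constant sequence, we also see that
the infimum is attained whenever it is finite.

For $K=\R^d$ the function $m := m_{\R^d}$ is finite and independent of $t$. So
$J$ has a minimizer $\gamma_{s,x}$ on $\Gamma(s,x)$, which is unique because $J$
is injective. We set
\[
	\FLOW(t,s,x) := \gamma_{s,x}(t).
\]
Then (2) holds. For any closed $K$ we have $m\LS m_K$. By attainment and
uniqueness, equality holds at $(t,s,x)$ if and only if $\gamma_{s,x}(t)\in K$.
Therefore
\[
	\{ \FLOW\notin K \} = \{ m<m_K \}
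		= \bigcup_{a\in\Q} \{ m\LS a \} \cap \{ m_K>a \}.
\]
Each set in this union is the intersection of a closed and an open subset of the
metric space $I\times I\times\Omega$, hence a countable union of closed sets.
This gives (1).

\medskip

\textbf{Step~3.} \emph{Semigroup property.} Let $r\LS s$, and write $\gamma :=
\gamma_{r,x}$, $y := \gamma(s)$, and $\eta := \gamma_{s,y}$. These curves meet at
time $s$, so we can exchange their tails:
\[
	(\tilde\gamma,\tilde\eta) := \begin{cases}
		(\gamma,\eta) & \text{on $[0,s]$,}
\\
		(\eta,\gamma) & \text{on $[s,T]$.}
	\end{cases}
\]
The inclusion is only required almost everywhere, so $\tilde\gamma\in\Gamma(r,x)$
and $\tilde\eta\in\Gamma(s,y)$. Minimality gives $J(\tilde\gamma)\GS J(\gamma)$
and $J(\tilde\eta)\GS J(\eta)$. On the other hand,
\[
	J(\tilde\gamma) + J(\tilde\eta) = J(\gamma) + J(\eta),
\]
as one sees term by term in \eqref{E:J}. Hence $J(\tilde\gamma)=J(\gamma)$, and
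injectivity gives $\tilde\gamma=\gamma$. In other words, $\eta=\gamma$ on
$[s,T]$, which is (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Transport Equations

\section{Transport Equations}\label{S:TRANSPORT}

Let $D\subset\R^d$ be a bounded Lipschitz domain and $Q := (0,T)\times D$.
Consider a map $\FLOW\colon\bar{Q}\longrightarrow\bar{D}$ that is continuous in
$t$ and Borel in $x$, hence jointly Borel. This covers the map
$\FLOW(\cdot,0,\cdot)$ from Theorem~\ref{T:MAIN} with $\Omega=\bar{D}$, as well as
every flow admitted in \cite[Definition~4.4]{KMW}. Let $\sigma$ be the image of
Lebesgue measure on $Q$ under $\Phi(t,x) := (t,\FLOW(t,x))$. For data
\begin{equation}
	0\LS c\in\LL^\infty(\bar{Q},\sigma),
	\quad
	f\in\LL^2(\bar{Q},\sigma),
	\quad
	\bar{u}\in\LL^2(D)
\label{E:DATA}
\end{equation}
we write $C := c\circ\Phi$ and $G := f\circ\Phi$.

A \emph{test function} is a $V\in\CC(\bar{Q})\cap\CC^1(Q)$ with $V(T,\cdot)=0$ for
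which $\|V\|_\Y := \|{-\partial_tV}+CV\|_{\LL^2(Q)}$ is finite. Variation of
constants and $C\GS0$ give
\begin{equation}
	\|V(t,\cdot)\|_{\LL^2(D)} \LS \sqrt{T} \, \|V\|_\Y
	\quad\text{for all $t\in I$.}
\label{E:TRACE}
\end{equation}
Let $\Y$ be the completion of the test functions in this norm. The solution
concept of \cite{KMW} can then be stated as follows.

\begin{definition}
A function $u\in\LL^2(\bar{Q},\sigma)$ is a \emph{flow solution} of
\eqref{E:TRANSPORT} if some $U\in\LL^2(Q)$ satisfies, for all $V\in\Y$ and
$\varphi\in\CC(\bar{Q})$,
\begin{gather}
	\iint_Q U (-\partial_tV+CV) \,dx\,dt
		= \iint_Q GV \,dx\,dt + \int_D \bar{u}\,V(0,\cdot) \,dx,
\label{E:VAR}\\
	\int_{\bar{Q}} u\varphi \,d\sigma
		= \iint_Q U \, (\varphi\circ\Phi) \,dx\,dt.
\label{E:PUSH}
\end{gather}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.5]{KMW}}]
For data as in \eqref{E:DATA}, problem \eqref{E:TRANSPORT} has exactly one flow
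solution.
\end{theorem}

\begin{proof}
By \eqref{E:TRACE}, both sides of \eqref{E:VAR} are continuous in the norm of
$\Y$, so it suffices to consider test functions. With $\Lambda(t,x) := \int_0^t
C(r,x)\,dr$, the function
\[
	U(t,x) := e^{-\Lambda(t,x)} \bigg( \bar{u}(x)
		+ \int_0^t e^{\Lambda(r,x)} G(r,x) \,dr \bigg)
\]
lies in $\LL^2(Q)$ and solves $\partial_tU+CU=G$ for a.e.\ $x$. As already noted
in \cite{KMW}, an integration by parts in $t$ shows that it satisfies
\eqref{E:VAR}.

Let $W$ be the difference of two solutions of \eqref{E:VAR}, and $Z(t,x) :=
\int_0^t (CW)(r,x)\,dr$. Testing with $V(t,x) = \psi(x)\int_t^T\theta(r)\,dr$ for
smooth, compactly supported $\theta$ and $\psi$, we get
\[
	\iint_Q (W+Z) \, \theta(t)\psi(x) \,dx\,dt = 0.
\]
Thus $W=-Z$. For a.e.\ $x$ we then have $\partial_tZ=-CZ$ and $Z(0,x)=0$, so
$Z=W=0$.

Finally, $Sg := g\circ\Phi$ defines a linear isometry from
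$\LL^2(\bar{Q},\sigma)$ into $\LL^2(Q)$. Since $\CC(\bar{Q})$ is dense in
$\LL^2(\bar{Q},\sigma)$, condition \eqref{E:PUSH} says precisely that $u=S^*U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Bibliography

\begin{thebibliography}{99}

\bibitem{Am}
L.~Ambrosio, \emph{Transport equation and Cauchy problem for BV vector fields},
Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{CK1}
J.~E. Cardona and L.~Kapitanski, \emph{Semiflow selection and Markov selection
theorems}, Topol. Methods Nonlinear Anal. \textbf{56} (2020), 197--227.

\bibitem{CK2}
J.~E. Cardona and L.~Kapitanski, \emph{Measurable process selection theorem and
non-autonomous inclusions}, arXiv:1707.06251.

\bibitem{CLSW}
F.~H. Clarke, Yu.~S. Ledyaev, R.~J. Stern, and P.~R. Wolenski, \emph{Nonsmooth
Analysis and Control Theory}, Springer, 1998.

\bibitem{De}
K.~Deimling, \emph{Multivalued Differential Equations}, de Gruyter, 1992.

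\bibitem{DL}
R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport
theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FJL}
E.~Feireisl, A.~J\"{u}ngel, and M.~Luk\'{a}\v{c}ov\'{a}-Medvid'ov\'{a},
\emph{Maximal dissipation and well-posedness of the Euler system of gas
dynamics}, arXiv:2501.05134.

\bibitem{FL}
E.~Feireisl and M.~Luk\'{a}\v{c}ov\'{a}-Medvid'ov\'{a}, \emph{Well-posedness of
the Euler system of gas dynamics}, arXiv:2512.18267.

\bibitem{Fi}
A.~F. Filippov, \emph{Differential equations with discontinuous right-hand
side}, Mat. Sb. (N.S.) \textbf{51} (1960), 99--128.

\bibitem{KMW}
S.~Karimghasemi, S.~M\"{u}ller, and M.~Westdickenberg, \emph{Flow solutions of
transport equations}, arXiv:1912.06815.

\bibitem{KS}
N.~N. Krasovskii and A.~I. Subbotin, \emph{Game-Theoretical Control Problems},
Springer, 1988.

\bibitem{Kr}
N.~V. Krylov, \emph{On the selection of a Markov process from a system of
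processes and the construction of quasi-diffusion processes}, Math. USSR Izv.
\textbf{7} (1973), 691--709.

\bibitem{KRN}
K.~Kuratowski and C.~Ryll-Nardzewski, \emph{A general theorem on selectors},
Bull. Acad. Polon. Sci. \textbf{13} (1965), 397--403.

\bibitem{PR}
F.~Poupaud and M.~Rascle, \emph{Measure solutions to the linear
multi-dimensional transport equation with non-smooth coefficients}, Comm.
Partial Differential Equations \textbf{22} (1997), 337--358.

\bibitem{Re1}
M.~Rehmeier, \emph{Existence of flows for linear Fokker--Planck--Kolmogorov
equations and its connection to well-posedness}, arXiv:1904.04756.

\bibitem{Re2}
M.~Rehmeier, \emph{Flow selections for (nonlinear) Fokker--Planck--Kolmogorov
equations}, arXiv:2201.04539.

\bibitem{Sz}
E.~Szpilrajn, \emph{The characteristic function of a sequence of sets and some of
its applications}, Fund. Math. \textbf{31} (1938), 207--223.

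\end{thebibliography}

\end{document}
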